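\documentclass[eqsecnum,aps,prd,tightenlines,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Li}{{\rm Li}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cD}{{\cal D}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}

\title{The Temperature Correlation Function of Inflationary Gravitons in Closed Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate the CMB temperature correlations produced by inflationary gravitons, with no infrared cutoff and no small angle approximation. For a matter dominated universe, in the limit of early last scattering, we obtain every multipole moment in terms of the trigamma function, and the full angular correlation function in terms of dilogarithms and trilogarithms. We bound the error of this limit and find the leading dependence of each multipole on the two redshifts of emission. The anti-correlation in angle is a cutoff independent effect, with a depth of about $6.7\times10^{-3}$ times the primordial tensor power. There is no anti-correlation in redshift: photons from the same direction are positively correlated for any two emission times.
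\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This paper is concerned with the exact form of the temperature correlations which inflationary gravitons imprint on the Cosmic Microwave Background (CMB). The graviton spectrum was found by Starobinsky~\cite{S79}. Its effect on the CMB through the Sachs-Wolfe integral~\cite{SW} was computed by Rubakov, Sazhin, and Veryaskin~\cite{RSV}, Fabbri and Pollock~\cite{FP}, Abbott and Wise~\cite{AW}, and Starobinsky~\cite{S85}.

These works express each multipole moment as an integral of the square of an integral of Bessel functions. Starobinsky extracted the limit of high multipoles analytically, and White~\cite{White} tabulated the low ones. Allen and Koranda~\cite{AK} looked for a closed form for the angular correlation function, and reported that they had not reached one. Later work has given numerical treatments of realistic expansion histories~\cite{TWL,KA,ZS} and analytic approximations~\cite{PK}. Pitrou and Cusin~\cite{PC} showed that a very blue spectrum gives the Hellings-Downs curve of pulsar timing. We know of no closed form for the scale invariant spectrum.

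Recently Ford, Ho, and Wu~\cite{FHW} obtained an explicit correlation function in a simplified model. They evaluate the graviton field at the points of emission, treat the lines of sight as parallel, and discard wave numbers below an undetermined cutoff $k_0$. They find anti-correlations of about $20\%$ in angle and $50\%$ in redshift, at separations set by $1/k_0$.

Here we remove these three simplifications and still obtain an explicit answer. The setting is that of Refs.~\cite{AW,S85,White}: a scale invariant spectrum in a flat, matter dominated universe. Sections~\ref{sec:modes} and \ref{sec:CMB} review the graviton modes and put the correlation function in a convergent form. In Sect.~\ref{sec:multipoles} we evaluate all the multipole moments for early emission, with the result in Eq.~\eqref{eq:el}. Section~\ref{sec:Temp} contains the closed form of the correlation function, Eq.~\eqref{eq:main}, and the dependence on redshift. Section~\ref{sec:final} summarizes the results and their limits.

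\section{Gravitons after inflation}
\label{sec:modes}

\subsection{The Mode Functions}

We write the metric as
\begin{equation}
ds^2=a^2(\eta)\,[-d\eta^2+(\delta_{ij}+h_{ij})\,dx^i dx^j]\,,
\end{equation}
with $h_{ij}$ transverse and tracefree. The conformal time is measured from the extrapolated zero of $a$, in units where its present value is $1$. A mode which starts in the Bunch-Davies state freezes outside the horizon, and later evolves by a real factor $T(k\eta)$ with $T(0)=1$~\cite{AH,A88,White}. In this standard long wavelength approximation,
\begin{equation}
\langle h_{ij}({\bf x},\eta)\,h_{ij}({\bf x}',\eta')\rangle
=\cP\int\frac{dk}{k}\,T(k\eta)\,T(k\eta')\,j_0(k|{\bf x}-{\bf x}'|)\,,
\qquad \cP=\frac{16}{\pi}\,\ell_P^2H^2\,,
\label{eq:hh}
\end{equation}
where $H$ is the Hubble parameter of inflation and $\ell_P$ is the Planck length. In a radiation dominated universe $T(u)=j_0(u)$. In a matter dominated universe, which we assume unless otherwise stated,
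\begin{equation}
T(u)=\frac{3j_1(u)}{u}\,,\qquad T'(u)=-\frac{3j_2(u)}{u}\,.
\end{equation}

\subsection{Why No Cutoff is Needed}

In the radiation era,
\begin{equation}
T(k\eta)\,T(k\eta')=\frac{\cos k(\eta-\eta')-\cos k(\eta+\eta')}{2k^2\eta\eta'}\,.
\end{equation}
The first term comes from the graviton occupation numbers. It is the term kept in Ref.~\cite{FHW}, and by itself it gives an integral which diverges as $\int dk/k^3$. The second term comes from the correlation between the two members of a created pair~\cite{G93}. For $k\eta\ll1$ these gravitons have not yet separated, and the second term cancels the power divergence. The logarithmic divergence which remains in Eq.~\eqref{eq:hh} is independent of time, so it cannot shift the frequency of a photon. This suppression of long wavelengths is well known~\cite{White,AK}.

\section{Effects of the Gravitons on CMB Photons}
\label{sec:CMB}

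\subsection{The Sachs-Wolfe Correlation Function}

Photons emitted at time $\eta_1$ and seen in direction ${\bf n}$ have a fractional temperature shift~\cite{SW}
\begin{equation}
\Theta({\bf n},\eta_1)=-\frac12\int_{\eta_1}^1 d\eta\; n^in^j\,(\partial_\eta h_{ij})(\chi{\bf n},\eta)\,,\qquad \chi=1-\eta\,.
\end{equation}
Let $\gamma$ be the angle between two directions, and set
\begin{equation}
c=\cos\gamma\,,\quad s=\sin\frac\gamma2\,,\quad x=s^2\,,\quad
\lambda=\lambda_l=l(l+1)\,,\quad N=\lambda(\lambda-2)\,.
\end{equation}
The standard result~\cite{AW,S85,White,AK} for the correlation function is
\begin{equation}
C(\gamma;\eta_1,\eta_2)=\langle\Theta({\bf n},\eta_1)\,\Theta({\bf n}',\eta_2)\rangle
=\sum_{l\geq2}\frac{2l+1}{4\pi}\,C_l(\eta_1,\eta_2)\,P_l(c)\,,
\end{equation}
where
\begin{equation}
C_l(\eta_1,\eta_2)=\frac\pi4\,\cP N\int_0^\infty\frac{dk}{k}\,I_l(k,\eta_1)\,I_l(k,\eta_2)\,,\qquad
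I_l(k,\eta_1)=\int_{\eta_1}^1d\eta\;k\,T'(k\eta)\,\frac{j_l(k\chi)}{(k\chi)^2}\,.
\label{eq:Cl}
\end{equation}

The sum on $l$ follows from $NP_l=[(1-c^2)^2P_l'']''$ and the addition theorem $\sum(2l+1)j_l(k\chi)j_l(k\chi')P_l(c)=j_0(kr)$, where $r^2=(\chi-\chi')^2+4\chi\chi'x$. We find
\begin{equation}
C=\frac{\cP}{16}\int_{\eta_1}^1d\eta\int_{\eta_2}^1d\eta'\;{\cal K}\,,\qquad
{\cal K}=\partial_c^2\left[(1-c^2)^2K\right],\qquad
K=\int_0^\infty dk\,k\,T'(k\eta)\,T'(k\eta')\,\frac{j_2(kr)}{(kr)^2}\,.
\label{eq:CK}
\end{equation}
With $\xi=(1-c^2)\chi\chi'/r^2$, which lies in $[0,1]$, the derivatives give
\begin{equation}
{\cal K}=\frac{9}{\eta\eta'}\int_0^\infty\frac{dk}{k}\,j_2(k\eta)\,j_2(k\eta')
\left[(12c^2-4)\frac{j_2(kr)}{(kr)^2}-8c\,\xi\,\frac{j_3(kr)}{kr}+\xi^2j_4(kr)\right].
\label{eq:calK}
\end{equation}
The bracket is bounded by a constant times $\min(1,1/kr)$, so the integral converges absolutely at both ends.

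\subsection{Positivity of the Kernel}
\label{sec:positive}

The function $\Lambda(u)=15j_2(u)/u^2$ is the Fourier transform of the uniform probability distribution on the unit ball in five dimensions. Since $T'(u)=-u\Lambda(u)/5$, we have
$K=(\eta\eta'/375)\int dk\,k^3\Lambda(k\eta)\Lambda(k\eta')\Lambda(kr)$.
In five dimensions, the average of $e^{i{\bf k}\cdot{\bf R}}$ over directions, integrated with $k^3dk$, is $6/R^4$. Parseval's theorem then gives
\begin{equation}
K=\frac{2}{125}\,\eta\eta'\left\langle\,|\eta{\bf X}+\eta'{\bf X}'+r{\bf Z}|^{-4}\right\rangle>0\,,
\label{eq:five}
\end{equation}
where ${\bf X}$, ${\bf X}'$, and ${\bf Z}$ are independent and uniform in the unit ball. For radiation, $T'=-j_1$. The same formula then holds with ${\bf X}$ and ${\bf X}'$ uniform on the unit sphere, and with $2/45$ in place of $2/125$.

We will need the average over one of these vectors. Polar coordinates centered on the point $-{\bf R}$ give, for $R\leq1$,
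\begin{equation}
f(R)=\langle|{\bf R}+{\bf Z}|^{-4}\rangle=5\left\langle\sqrt{1-R^2\sin^2\theta}\right\rangle_{S^4}\,.
\end{equation}
This function is smooth for $R<1$ and concave in $R^2$. Using $\langle\sin^2\theta\rangle=4/5$ and $\langle|\cos\theta|\rangle=3/8$, its chord and its tangent give
\begin{equation}
5-\tfrac{25}{8}R^2\leq f(R)\leq5-2R^2\,.
\label{eq:fbounds}
\end{equation}

\subsection{The Limit of Early Emission}
\label{sec:early}

Last scattering occurs at redshift $z\approx1100$, so $\eta_1=(1+z)^{-1/2}\approx0.03$. We therefore define $C_0(\gamma)=C(\gamma;0,0)$ and $C_l=C_l(0,0)$. Let $\epsilon=\max(\eta_1,\eta_2)/s$. For $\epsilon\leq1/16$,
\begin{equation}
|C(\gamma;\eta_1,\eta_2)-C_0(\gamma)|\leq{\rm const}\times\cP\,\epsilon^2\ln(1/\epsilon)\,,
\label{eq:error}
\end{equation}
with a constant independent of $\gamma$.

To see this, it is enough by symmetry to integrate $|{\cal K}|$ over $\eta\leq\eta'$ and $\eta<\epsilon s$. In this region $r\geq\chi s\geq s/2$. There are two cases.

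If $\eta'\geq r/8$, use $|j_2(u)|\leq{\rm const}\times\min(u^2,1/u)$ in Eq.~\eqref{eq:calK}. This gives
$|{\cal K}|\leq{\rm const}\times\eta\,[1+\ln(\eta'/\eta)]/(\eta'^2r)$, whose integral over $\eta'\geq s/16$ and $\eta<\epsilon s$ is $O(\epsilon^2\ln(1/\epsilon))$.

If $\eta'<r/8$, write $K=(2/125)\,\eta\eta'r^{-4}\langle f(|\eta{\bf X}+\eta'{\bf X}'|/r)\rangle$, where the argument of $f$ is at most $1/4$. We have $(1-c^2)\partial_c=-\xi r\partial_r$ and $(1-c^2)^2\partial_c^2=\xi^2r^4(r^{-1}\partial_r)^2$, so $|{\cal K}|\leq{\rm const}\times\eta\eta'/r^4$. This contributes $O(\epsilon^2)$, and Eq.~\eqref{eq:error} follows.

Outside the region just considered we may use $|{\cal K}|\leq{\rm const}/(\eta\eta')$. Thus $|C|\leq{\rm const}\times\cP\,(1+\ln^2s)$ for all emission times. By dominated convergence, the $C_l$ are the multipole moments of $C_0$.

\section{The Multipole Moments}
\label{sec:multipoles}

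\subsection{Reduction to Legendre Functions}

For $\eta_1=0$, the function $I_l$ is the convolution $\int_0^kdu\,T'(u)\,j_l(k-u)/(k-u)^2$. Its two factors are Fourier integrals over $-1<\mu<1$:
\begin{equation}
T'(u)=\frac{3i}{4}\int d\mu\;\mu(1-\mu^2)\,e^{i\mu u}\,,\qquad
\frac{j_l(u)}{u^2}=\frac{i^{2-l}}{2N}\int d\mu\,(1-\mu^2)^2P_l''(\mu)\,e^{i\mu u}\,.
\end{equation}
For complex $w$, let $\sigma=1-w^2$, $L=\frac12\ln[(w+1)/(w-1)]$, and $y=Q_l(w)$. The Cauchy transforms $\int d\mu\,(w-\mu)^{-1}(\cdots)$ of $\mu(1-\mu^2)$ and $(1-\mu^2)^2P_l''$ are $2\phi$ and $g$, where
\begin{equation}
\phi=w\sigma L+w^2-\tfrac23\,,\qquad g=2\sigma^2y''\,.
\end{equation}
On the cut we always take boundary values from above, so $L={\rm artanh}\,\mu-i\pi/2$. A bar denotes complex conjugation.

The Laplace transform of $e^{i\mu u}$ at the point $iw$ is $-i/(w-\mu)$, and the transform of a convolution is a product. Hence
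\begin{equation}
I_l(k,0)=\frac{3\,i^{2-l}}{4N}\int_{-1}^1d\mu\,\rho(\mu)\,e^{i\mu k}\,,\qquad
\phi g=\int_{-1}^1\frac{\rho(\mu)\,d\mu}{w-\mu}\,.
\label{eq:rho}
\end{equation}
Here $\int\rho\,d\mu=0$, because $\phi g=O(w^{-l-1})$ at infinity. The integral on $k$ in Eq.~\eqref{eq:Cl} is now of Frullani type, and gives
\begin{equation}
C_l=\frac{9\pi}{64}\,\cP\,e_l\,,\qquad Ne_l=-\int\!\!\int d\mu\,d\mu'\,\rho(\mu)\rho(\mu')\ln|\mu-\mu'|\,.
\label{eq:edef}
\end{equation}

Define $\Phi(w)=-\int_w^\infty\phi g\,dw'=\int\rho(\mu')\ln(w-\mu')\,d\mu'$. On the cut $\im\Phi'=-\pi\rho$, and $\im\Phi$ vanishes at $\mu=\pm1$. An integration by parts and the symmetry under $\mu\to-\mu$ lead to
\begin{equation}
Ne_l=\frac1\pi\,\im\int_0^1\bar\Phi\,\Phi'\,d\mu\,.
\label{eq:E}
\end{equation}
With $\Phi=-\int_w^\infty\phi g\,dw'$, the right hand side is defined and continuous for all real $l>0$. We will evaluate it for generic real $l$, and obtain the exceptional values by continuity.

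\subsection{Evaluation of the Integral}

The key step is that $\Phi$ can be found explicitly. Legendre's equation implies
\begin{equation}
\sigma g''+2wg'+(\lambda-2)\,g=0\,.
\label{eq:geq}
\end{equation}
Moreover, $\sigma^2\phi=J_0+J_1+J_3+J_5$, where each $J_m$ solves Eq.~\eqref{eq:geq} with $\lambda=\lambda_m$:
\begin{align}
J_0&=\tfrac{2}{15}(1+w^2)\,,\qquad J_1=-\tfrac{12}{35}\,,\nonumber\\
J_3&=\tfrac{2}{45}\sigma^2Q_3''=\tfrac23\left[w\sigma^2L-w^4+\tfrac53w^2-\tfrac{8}{15}\right],\\
J_5&=-\tfrac{2}{315}\sigma^2Q_5''=-\tfrac13\left[w(3w^2-1)\sigma^2L-3w^6+6w^4-\tfrac{49}{15}w^2+\tfrac{32}{105}\right].\nonumber
\end{align}
Therefore $V=\sum_mJ_m/(\lambda-\lambda_m)$ solves Eq.~\eqref{eq:geq} with the source $\sigma^2\phi$ on the right. It follows that
\begin{equation}
\Phi=\frac{V'g-Vg'}{\sigma}\,,
\end{equation}
since this expression has derivative $\phi g$ and vanishes at infinity.

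On the cut, the Wronskian of the associated Legendre functions of order two~\cite{DLMF} gives $\im(\bar gg')=2\pi N\sigma$. With $S=|g|^2$, the integrand of Eq.~\eqref{eq:E} becomes
\begin{equation}
\im(\bar\Phi\Phi')=2\pi N\,\re(\bar V\phi)+\frac S\sigma\,\im(\bar V'\phi)-\frac{S'}{2\sigma}\,\im(\bar V\phi)\,.
\end{equation}
We integrate the last term by parts. The function $\im(\bar V\phi)/\sigma$ is an odd polynomial, equal to $-\pi V(1)/2$ at $\mu=1$, and $S(1)=16$. Thus
\begin{equation}
Ne_l=2N\int_0^1\re(\bar V\phi)\,d\mu+\frac12\int_0^1S\,\Omega\,d\mu+4V(1)\,,\qquad
\Omega=\frac2\pi\left\{\frac{\im(\bar V'\phi)}{\sigma}+\frac12\left[\frac{\im(\bar V\phi)}{\sigma}\right]'\right\}.
\label{eq:E2}
\end{equation}
If $V=\sigma^2pL+q$ with real polynomials $p$ and $q$, all logarithms cancel from $\Omega$:
\begin{equation}
\Omega=-\tfrac32\mu q'-\tfrac12q+\left(\mu^2-\tfrac23\right)\left(\tfrac32\sigma p'-5\mu p\right).
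\end{equation}
Let $\Omega_m$ be the result for $V=J_m$, and let $a_m=2\int_0^1\re(\bar J_m\phi)\,d\mu$, which is evaluated in Appendix~\ref{app:A}. We find
\begin{equation}
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cccc}
m&0&1&3&5\\ \hline
J_m(1)&\frac{4}{15}&-\frac{12}{35}&\frac{4}{45}&-\frac{4}{315}\\
\Omega_m&-\frac{8}{15}+\frac{7}{15}\sigma&\frac{6}{35}&-\frac{22}{45}&\frac{268}{315}-\frac{17}{15}\sigma\\
a_m&-\frac{4}{135}&\frac{4}{35}&\frac{124}{1215}+\frac{64\pi^2}{2835}&\frac{92}{8505}+\frac{64\pi^2}{31185}
\end{array}
\label{eq:table}
\end{equation}

Because $\Omega$ is linear in $\sigma$, only two of the moments $W_k=2\int_0^1\sigma^k|\sigma y''|^2d\mu$ appear. With $\Delta=N(\lambda-12)(\lambda-30)$, Eq.~\eqref{eq:E2} reads
\begin{equation}
Ne_l=N\sum_m\frac{a_m}{\lambda-\lambda_m}+\frac{4(5\lambda-16)(\lambda-6)}{\Delta}\,W_2-\frac{2(\lambda+21)}{3\lambda(\lambda-30)}\,W_3-\frac{768}{\Delta}\,.
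\label{eq:E3}
\end{equation}
In Appendix~\ref{app:A} we show that
\begin{equation}
W_2=\frac{6N^2M_l+6\lambda^3-26\lambda^2-172\lambda+120}{(4\lambda-3)(4\lambda-15)}\,,\qquad
W_3=\frac{10(\lambda-9)W_2+128}{3(4\lambda-35)}\,,
\label{eq:W}
\end{equation}
where, with $\psi$ the digamma function,
\begin{equation}
M_l=2\int_0^1|y|^2d\mu=\frac{\pi^2-2\psi'(l+1)}{2l+1}\,.
\label{eq:M}
\end{equation}
Set $D=(4\lambda-3)(4\lambda-15)(4\lambda-35)$. Substitution gives
\begin{equation}
e_l=\sum_m\frac{a_m}{\lambda-\lambda_m}-\frac{8\,(3\,\Pi\,M_l+Z/N^2)}{9(\lambda-12)(\lambda-30)D}\,,
\label{eq:E4}
\end{equation}
with
\begin{align}
\Pi&=5\lambda^4-190\lambda^3+1566\lambda^2-3276\lambda+7560\,,\nonumber\\
Z&=15\lambda^7-635\lambda^6+7250\lambda^5-12266\lambda^4-178440\lambda^3+434952\lambda^2-63936\lambda-181440\,.
\end{align}

\subsection{Results}

Equation~\eqref{eq:E4} simplifies in partial fractions. Write the coefficient of $M_l$ as $-\sum b_m/(\lambda-\lambda_m)$, where $m$ now runs over five values:
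\begin{equation}
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|ccccc}
m&\frac12&\frac32&\frac52&3&5\\ \hline
b_m&\frac{4307}{138240}&-\frac{95}{896}&\frac{63}{5120}&\frac{32}{135}&\frac{32}{945}\\
M_m&4&\frac{20}{9}&\frac{1036}{675}&\frac{7}{18}+\frac{2\pi^2}{21}&\frac{479}{1800}+\frac{2\pi^2}{33}
\end{array}
\end{equation}
The rest of Eq.~\eqref{eq:E4} is a rational function of $\lambda$ which vanishes at infinity. Since $e_l$ is continuous at $l=m$, its residue at each of these five points must be $b_mM_m$. Its only other poles are at $\lambda=0$ and $\lambda=2$, where we expand directly. The result is
\begin{equation}
\boxed{\;C_l=\frac{9\pi}{64}\,\cP\,e_l\,,\qquad
e_l=\frac{4}{9(\lambda-2)}-\frac{32}{125\lambda}-\frac{16}{225\lambda^2}-\sum_mb_m\,\frac{M_l-M_m}{\lambda-\lambda_m}\;}
\label{eq:el}
\end{equation}
for every $l\geq2$. At $l=3$ and $l=5$ one of the quotients is a derivative, which brings in $\zeta(3)$. For example, the quadrupole is
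\begin{equation}
C_2=\left(\frac{\pi}{1152}+\frac{\pi^3}{924}\right)\cP\,.
\end{equation}

Earlier work provides independent checks. As $l\to\infty$, Eq.~\eqref{eq:el} gives
\begin{equation}
l(l+1)\,C_l\to\frac{\pi}{36}\left(1+\frac{48\pi^2}{385}\right)\cP\,,
\label{eq:Star}
\end{equation}
which is Starobinsky's limit~\cite{S85}. Let ${\cal R}_l$ be the ratio of $l(l+1)C_l$ to this limit. White~\cite{White} tabulates a quantity which in our notation is $6\pi(2l+1)e_l$. The comparison is
\begin{equation}
\begin{array}{l|ccccc}
l&2&3&4&5&6\\ \hline
{\cal R}_l\ \text{from Eq.~\eqref{eq:el}}&1.118&0.879&0.832&0.823&0.826\\
{\cal R}_l\ \text{of Ref.~\cite{S85}, as quoted in Ref.~\cite{LL}}&1.118&0.878&0.819&&\\ \hline
6\pi(2l+1)e_l\ \text{from Eq.~\eqref{eq:el}}&7.74&4.26&3.11&2.51&2.12\\
\text{Ref.~\cite{White}}&7.74&4.25&3.10&2.50&2.12
\end{array}
\end{equation}
White's integrals have a small nonzero emission time and an upper limit on $k$, so exact agreement is not expected. The quoted value ${\cal R}_4=0.819$ is too low by $1.5\%$. It would give $3.06$ in White's table.

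\section{The Temperature Correlation Function}
\label{sec:Temp}

\subsection{Summation of the Multipoles}

The sum on $l$ can be expressed through three functions of $x=s^2$, each analytic for $x>0$:
\begin{equation}
\cA=\int_s^\infty\frac{\ln t\;dt}{t^2-1}\,,\qquad
\cD=\Li_2(1-x)+\frac{\pi^2}{2}\,,\qquad
\cB=\int_x^\infty\frac{(4s\cA-\cD)(x')}{x'(x'-1)}\,dx'\,.
\end{equation}
With $q=(1-s)/(1+s)$, the two integrals are
\begin{align}
\cA&=\frac{\pi^2}{8}+\frac12\left[\Li_2(q)-\Li_2(-q)\right],\nonumber\\
\cB&=\pi^2\ln\left(1+\frac1s\right)-2\left[\Li_3(q)-\Li_3(-q)\right]-2\,\Li_3\left(1-\frac1x\right)-\Li_3(1-x)\label{eq:poly}\\
&\quad+\ln x\;\Li_2(1-x)+\frac13\ln^3x-\frac32\,\zeta(3)\,,\nonumber
\end{align}
as one checks by differentiating and letting $x\to\infty$.

The nontrivial sums are
\begin{equation}
\Sigma_m(x)=\sum_{l\geq0}(2l+1)\,\frac{M_l-M_m}{\lambda-\lambda_m}\,P_l(c)\,.
\end{equation}
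Let ${\cal L}=\partial_x\,x(1-x)\,\partial_x$, so that ${\cal L}P_l=-\lambda P_l$. Appendix~\ref{app:B} shows that $\Sigma_m$ is analytic for all $x>0$, vanishes as $x\to\infty$, and satisfies
\begin{equation}
({\cal L}+\lambda_m)\,\Sigma_m=-2\cA/s\,.
\label{eq:ode}
\end{equation}
These properties determine it. Indeed, the only homogeneous solution regular at $x=1$ is $P_m(2x-1)$, which grows at infinity.

Let ${\cal E}$ be the set of functions $p_1(x)+p_2(x)\ln x$ with $p_1$ and $p_2$ polynomials. It is preserved by ${\cal L}$. We write $\equiv$ for equality up to an element of ${\cal E}$. For any polynomial $p(x)$ and integer $n\geq0$, differentiation gives
\begin{align}
{\cal L}(x^ns\cA)&\equiv\left[(n+\tfrac12)^2x^{n-1}-\lambda_{n+1/2}\,x^n\right]s\cA\,,\qquad
{\cal L}(p\cD)\equiv\cD\,{\cal L}p\,,\nonumber\\
{\cal L}(p\cB)&=\cB\,{\cal L}p+2p'(4s\cA-\cD)+2p\,\cA/s\,.
\end{align}
By these rules, the right hand sides below solve Eq.~\eqref{eq:ode} up to an element of ${\cal E}$:
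\begin{align}
\Sigma_{1/2}&\equiv-8\,s\cA\,,\qquad
\Sigma_{3/2}\equiv\left(-8+\tfrac{32}{3}x\right)s\cA\,,\qquad
\Sigma_{5/2}\equiv\left(-8+\tfrac{256}{9}x-\tfrac{1024}{45}x^2\right)s\cA\,,\nonumber\\
7\,\Sigma_3&\equiv-P_3(c)\,\cB+\left(\tfrac{11}{3}-20x+20x^2\right)\cD+\left(-48+\tfrac{560}{3}x-160x^2\right)s\cA\,,\nonumber\\
11\,\Sigma_5&\equiv-P_5(c)\,\cB+\left(\tfrac{137}{30}-77x+329x^2-504x^3+252x^4\right)\cD\label{eq:Sigmas}\\
&\quad+\left(-80+\tfrac{2720}{3}x-\tfrac{16016}{5}x^2+4368x^3-2016x^4\right)s\cA\,.\nonumber
\end{align}
The expansions in Appendix~\ref{app:B} show that the part of each right hand side which fails to decay at large $x$ lies in ${\cal E}$. Subtract that part. The remainder satisfies Eq.~\eqref{eq:ode} up to an element of ${\cal E}$ which vanishes at infinity, and such an element is zero. By uniqueness, this proves Eq.~\eqref{eq:Sigmas} and fixes the omitted terms.

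\subsection{Results: Dependence on Angle}

We now add the elementary sums and remove the terms with $l=0$ and $l=1$. The arithmetic is recorded in Appendix~\ref{app:B}. For $0<\gamma\leq\pi$, the result is
\begin{equation}
\boxed{\;C_0(\gamma)=\frac{\cP}{295680}\Big\{32\,[11P_3(c)+P_5(c)]\,\cB-32\,p_D\,\cD+p_A\,s\cA+p_L\ln x+p_0\Big\}\;}
\label{eq:main}
\end{equation}
where
\begin{align}
p_D&=68-297x+549x^2-504x^3+252x^4\,,\nonumber\\
p_A&=14253-86602x+161733x^2-139776x^3+64512x^4\,,\nonumber\\
p_L&=-\tfrac{6160}{3}+\tfrac{26291}{2}x-\tfrac{35941}{2}x^2+15456x^3-8064x^4\,,\\
p_0&=\tfrac{320}{3}\pi^2(7-9x)-\tfrac{42488}{9}+\tfrac{54935}{3}x-\tfrac{69287}{3}x^2+17808x^3-8064x^4\,.\nonumber
\end{align}
The only parameter is the amplitude $\cP$.

At small angles, $\cB\approx-(2\pi^2/3)\ln x$, so
\begin{equation}
C_0(\gamma)=\frac{\cP}{72}\left(1+\frac{48\pi^2}{385}\right)\ln\frac1\gamma+O(\cP)\,,
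\end{equation}
in accord with Eq.~\eqref{eq:Star}. For opposite directions,
\begin{equation}
C_0(\pi)=\frac{\cP}{295680}\left[576\,\zeta(3)-384\pi^2\ln2+\frac{1391}{3}\pi^2+\frac{2152}{9}\right].
\end{equation}
Some values of Eq.~\eqref{eq:main} are
\begin{equation}
\begin{array}{c|ccccc}
x&1/4&3/8&1/2&3/4&1\\
\gamma&60^\circ&75.5^\circ&90^\circ&120^\circ&180^\circ\\ \hline
10^3\,C_0/\cP&-5.36&-6.74&-5.79&0.21&9.74
\end{array}
\label{eq:values}
\end{equation}

\subsection{Results: Dependence on Redshift}

Consider first photons from the same direction. Here we need not assume early emission. At $\gamma=0$ we have $r=|\eta-\eta'|$, and Eq.~\eqref{eq:CK} becomes
\begin{equation}
C(0;\eta_1,\eta_2)=\frac{\cP}{2}\int_{\eta_1}^1d\eta\int_{\eta_2}^1d\eta'\;K\,.
\end{equation}
By Eq.~\eqref{eq:five}, this is positive for all $\eta_1,\eta_2<1$, and it decreases as either emission time increases. Both statements also hold in a radiation dominated universe.

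For matter domination we can be quantitative. If $\eta'=u\eta$ with $u\leq1$, then $K=\kappa(u)/\eta^2$, where
\begin{equation}
\kappa(u)=\frac{2u}{125}\,\big\langle f(|u{\bf X}'+(1-u){\bf Z}|)\big\rangle\,.
\end{equation}
The mean square of the argument of $f$ is $\frac57[u^2+(1-u)^2]$, which lies between $5/14$ and $5/7$. Equation~\eqref{eq:fbounds} then gives $31/700\leq\kappa(u)/u\leq12/175$. The integral of $K$ over a square $[\eta_1,\eta_2]^2$ is $2\Psi(\eta_1/\eta_2)$, where $\Psi(v)=\int_v^1\kappa(u)\ln(u/v)\,du$. Hence, for $\eta_1\leq\eta_2$,
\begin{equation}
C(0;\eta_1,\eta_2)=\frac{\cP}{2}\left[\Psi(\eta_1)+\Psi(\eta_2)-\Psi(\eta_1/\eta_2)\right],\qquad
\frac{31}{700}\leq\frac{\Psi(v)}{\frac12\ln(1/v)-\frac14(1-v^2)}\leq\frac{12}{175}\,.
\label{eq:Psi}
\end{equation}

For different directions, we can give the leading dependence of each multipole on the emission times. From Eq.~\eqref{eq:Cl},
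\begin{equation}
I_l(k,\eta_1)-I_l(k,0)=\int_0^{\eta_1}d\eta\,\frac{\eta\,\Lambda(k\eta)\,j_l(k\chi)}{5\chi^2}
=\frac{\eta_1^2}{10}\,j_l(k)+O\!\left(\eta_1^3\min(1,k^2)\right).
\end{equation}
This difference is also $O(\eta_1^2\min(k^2,1/k))$. The convolution form shows that $I_l(k,0)=O(\min(k^2,k^{-2}))$. Therefore, at fixed $l$,
\begin{equation}
C_l(\eta_1,\eta_2)=C_l-\frac{3\pi}{320}\,\cP\,d_l\,(\eta_1^2+\eta_2^2)+O(\eta_1^3+\eta_2^3)\,,\qquad
d_l=-\frac{8N}{3}\int_0^\infty\frac{dk}{k}\,I_l(k,0)\,j_l(k)\,.
\label{eq:dl}
\end{equation}
The method of Sect.~\ref{sec:multipoles}, applied in Appendix~\ref{app:A}, gives
\begin{equation}
d_l=\frac49+\frac{6N(\lambda-10)M_l+6\lambda^2-74\lambda+964-840/\lambda}{(4\lambda-3)(4\lambda-15)(4\lambda-35)}\,.
\label{eq:dl2}
\end{equation}
For instance $d_2\approx0.661$, so emission at $z=1100$ lowers the quadrupole by about $0.1\%$ at this order.

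\subsection{Physical Meaning of the Correlations}

The angular anti-correlation survives the removal of the cutoff. It occurs at separations of order one radian, a scale fixed by the present horizon. For $z=1100$, Eq.~\eqref{eq:Psi} puts the central maximum between $0.066\,\cP$ and $0.103\,\cP$. The value at $75.5^\circ$ in Eq.~\eqref{eq:values} is then roughly $7$ to $10\%$ of the maximum, up to the correction in Eq.~\eqref{eq:error}. The same value is $69\%$ of the positive correlation between opposite directions.

The anti-correlation in redshift does not survive. Take a last scattering shell of thickness $\Delta z=90$~\cite{HS}, centered on $z=1100$. For any two times in the shell, Eq.~\eqref{eq:Psi} gives $\Psi(\eta_1/\eta_2)<6\times10^{-5}$, while $\Psi(\eta_1)$ and $\Psi(\eta_2)$ exceed $0.066$. The correlation coefficient is at least $1-\Psi(\eta_1/\eta_2)/[2\sqrt{\Psi(\eta_1)\Psi(\eta_2)}]$, and so exceeds $0.999$. The reason is that the two photons share nearly all of their path. The negative minimum found in Ref.~\cite{FHW} belongs to the cutoff model, and has no counterpart in the Sachs-Wolfe temperature shift.

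The sign of the angular correlation is not by itself evidence for gravitons. Any nonzero correlation function without a monopole is negative somewhere, and a classical Gaussian ensemble obeying Eq.~\eqref{eq:hh} gives the same function $C$~\cite{White,PS}. What is characteristic of a scale invariant tensor field is the shape of Eq.~\eqref{eq:main}.

\section{Summary}
\label{sec:final}

We have evaluated the tensor Sachs-Wolfe correlations of a scale invariant graviton spectrum in a matter dominated universe. For early emission, Eq.~\eqref{eq:el} gives all the multipole moments and Eq.~\eqref{eq:main} gives the correlation function at all nonzero angles. These are the tensor counterparts of the scalar results $C_l\propto1/[l(l+1)]$ and $C\propto-\ln x-1-\frac32\cos\gamma$. They supply, in this limit, the closed form sought in Ref.~\cite{AK}. We have also shown that the correlation along a single line of sight is always positive.

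For finite emission times and nonzero angle we do not have a closed form. There we have the convergent integral of Eq.~\eqref{eq:CK}, the bound of Eq.~\eqref{eq:error}, and the correction in Eqs.~\eqref{eq:dl} and \eqref{eq:dl2}. Our model also omits spectral tilt, dark energy, rescattering, and the effect of the radiation era on modes which enter the horizon early. A precise comparison with data needs a numerical treatment of these effects~\cite{TWL,ZS}, for which our formulas provide an exact test case.

\appendix

\section{Integrals Appearing in the Multipole Moments}
\label{app:A}

For real $l>0$, the boundary values of $Q_l$ satisfy~\cite{DLMF}
\begin{equation}
Q_l(0)=e^{-i\pi(l+1)/2}\,G_l\,,\qquad Q_l'(0)=\frac{i\pi}{2G_l}\,e^{-i\pi(l+1)/2}\,,\qquad
G_l=\frac{\sqrt\pi\;\Gamma(\frac{l+1}{2})}{2\,\Gamma(\frac l2+1)}\,.
\label{eq:Q0}
\end{equation}
As $\mu\to1$, we have $Q_l-L\to\psi(1)-\psi(l+1)$ and $\sigma Q_l'\to1$. Green's identity for Legendre's equation then gives
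\begin{equation}
(\lambda_m-\lambda_l)\int_0^1\bar Q_mQ_l\,d\mu=\psi(l+1)-\psi(m+1)
+i\pi\left[1-\frac12e^{i\pi(m-l)/2}\left(\frac{G_m}{G_l}+\frac{G_l}{G_m}\right)\right].
\label{eq:Green}
\end{equation}
The limit $m\to l$ is Eq.~\eqref{eq:M}.

The values of $a_3$ and $a_5$ follow from Eq.~\eqref{eq:M}, the real part of Eq.~\eqref{eq:Green}, and the decompositions
\begin{equation}
\phi=\tfrac25(Q_1-Q_3)\,,\quad
J_3=\tfrac23\left(\tfrac{8}{35}Q_1-\tfrac{16}{45}Q_3+\tfrac{8}{63}Q_5\right),\quad
J_5=-\tfrac{16}{3}\left(\tfrac{1}{99}Q_3-\tfrac{2}{117}Q_5+\tfrac{1}{143}Q_7\right).
\end{equation}
Those of $a_0$ and $a_1$ follow from $2\int_0^1\re\phi\,d\mu=-\frac13$ and $2\int_0^1\mu^2\,\re\phi\,d\mu=\frac19$.

Next let $t={\rm artanh}\,\mu$, and let $n=|y|^2$ for $j=0$ or $n=|\sigma y''|^2$ for $j=2$. The associated Legendre equation of order $j$ implies
\begin{equation}
n_{ttt}=4(j^2-\lambda\sigma)\,n_t-2\lambda\sigma_t\,n\,.
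\end{equation}
Equation~\eqref{eq:Q0} shows that $n_t(0)=0$ in both cases. Multiply by $\mu\sigma^k$ and integrate by parts over $0<t<\infty$. There are no boundary terms at $t=0$. The moments $n_k=2\int_0^1\sigma^kn\,d\mu$ then satisfy, for $k\geq j$,
\begin{equation}
(k+1)[4\lambda-(2k+1)(2k+3)]\,n_{k+1}-2(2k+1)(\lambda+j^2-2k^2-2k-1)\,n_k+4k(j^2-k^2)\,n_{k-1}=B\,.
\end{equation}
The last term on the left is absent when $k=j$, and $B$ is the boundary term at infinity. It vanishes for $k>j$. It equals $2$ for $k=j=0$, where $n\sim t^2$, and $128$ for $k=j=2$, where $n\sim4/\sigma^2$. The last case is the formula for $W_3$ in Eq.~\eqref{eq:W}. Writing $U_k$ for the moments with $j=0$, we have
\begin{equation}
U_1=\frac{2(\lambda-1)M_l+2}{4\lambda-3}\,,\quad
U_2=\frac{3(\lambda-5)U_1+2M_l}{4\lambda-15}\,,\quad
U_3=\frac{10(\lambda-13)U_2+32U_1}{3(4\lambda-35)}\,.
\label{eq:U}
\end{equation}
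Now use $\sigma^2y''=2\mu y_t-\lambda\sigma y$ and $|y_t|^2=\frac12(|y|^2)_{tt}+\lambda\sigma|y|^2$, and integrate by parts. This gives
\begin{equation}
W_2=8M_l-(4\lambda+44)\,U_1+(\lambda^2+6\lambda+40)\,U_2\,,
\end{equation}
which reduces to the expression in Eq.~\eqref{eq:W}.

Finally, consider $d_l$. Equation~\eqref{eq:rho} and $j_l(k)=\frac12i^{-l}\int P_l\,e^{i\mu k}d\mu$ give $d_l=-\int\!\!\int\rho(\mu)P_l(\mu')\ln|\mu-\mu'|\,d\mu\,d\mu'$. The Cauchy transform of $P_l$ is $2y$, whose decaying antiderivative is $-2\sigma y'/\lambda$. As in Eq.~\eqref{eq:E}, and using $\im(\bar yy')=\pi/(2\sigma)$,
\begin{align}
d_l&=-\frac{2}{\pi\lambda}\,\im\int_0^1\sigma\,\bar y'\,\phi\,g\;d\mu
=\frac2\lambda\int_0^1\left[2\mu^2\sigma^3|y'|^2-\frac\lambda2\,\mu\sigma^3(|y|^2)'-\lambda\sigma\,\re\phi\right]d\mu\nonumber\\
&=\frac49+\frac1\lambda\left[16U_1-(\lambda+56)U_2+\frac32(\lambda+28)U_3\right].
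\end{align}
With Eq.~\eqref{eq:U}, this is Eq.~\eqref{eq:dl2}.

\section{Sums Appearing in the Correlation Function}
\label{app:B}

All sums here are Abel sums at $x>0$. We use the generating function $\sum t^lP_l(c)=[(1-t)^2+4tx]^{-1/2}$. It gives $\sum P_l=1/(2s)$ and $\sum(2l+1)P_l=0$. With $\psi'(l+1)=-\int_0^1t^l\ln t\,dt/(1-t)$ and $t=e^{-2u}$, it also gives
\begin{equation}
s\sum_l\psi'(l+1)P_l=\int_0^\infty\frac{s\,u\,du}{\sinh u\,\sqrt{\sinh^2u+s^2}}\,.
\end{equation}
The right hand side vanishes as $s\to0$. After an integration by parts, its derivative in $s$ is
\begin{equation}
\frac{1}{1-s^2}\int_0^\infty\left[\frac{\cosh u}{\sqrt{\sinh^2u+s^2}}-1\right]du=\frac{\ln s}{s^2-1}\,.
\end{equation}
It therefore equals $\pi^2/4-\cA$. Hence $\sum(2l+1)M_lP_l=2\cA/s$, which proves Eq.~\eqref{eq:ode}.

The coefficients of $\Sigma_m$ may be written as
\begin{equation}
(2l+1)\frac{M_l-M_m}{\lambda-\lambda_m}=\frac{2}{l+m+1}\left\{\sum_{k\geq1}\left[\frac{1}{(l+k)(m+k)^2}+\frac{1}{(l+k)^2(m+k)}\right]-M_m\right\}.
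\end{equation}
Each of $(l+k)^{-1}$, $(l+k)^{-2}$, and $(l+m+1)^{-1}$ is the $l$th moment of a positive density on $(0,1)$. So is any product of them. The coefficients are thus the moments of an integrable function $\nu(t)$, and
\begin{equation}
\Sigma_m=\int_0^1\frac{\nu(t)\,dt}{\sqrt{(1-t)^2+4tx}}\,.
\end{equation}
This is analytic for $x>0$ and vanishes as $x\to\infty$.

For $x>1$, the basic functions have the expansions
\begin{align}
s\cA&=\sum_{k\geq0}x^{-k}\left[\frac{\ln x}{2(2k+1)}+\frac{1}{(2k+1)^2}\right],\qquad
\cD=-\frac12\ln^2x+\frac{\pi^2}{3}+\sum_{k\geq1}x^{-k}\left[\frac{\ln x}{k}+\frac{1}{k^2}\right],\nonumber\\
\cB&=\sum_{n\geq1}x^{-n}\left[\frac{\ln^2x-2\pi^2/3}{2n}+\left(\frac{2h_n^{(1)}}{n}+\frac{1}{n^2}\right)\ln x+\frac{4h_n^{(2)}}{n}+\frac{2h_n^{(1)}}{n^2}+\frac{1}{n^3}\right],
\end{align}
where $h_n^{(j)}=\sum_{i=1}^{2n-1}(-1)^{i-1}/i^j$. In the expressions for $7\Sigma_3$ and $11\Sigma_5$ in Eq.~\eqref{eq:Sigmas}, the coefficient of $\ln^2x-2\pi^2/3$ is $Q_m(c)$, which decays at large $x$. The terms which do not decay therefore lie in ${\cal E}$. Subtracting them gives
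\begin{equation}
10395\sum_mb_m\Sigma_m=-32\,(11P_3+P_5)\,\cB+32\left(p_D-\tfrac{231}{10}\right)\cD-p_A\,s\cA-v_1\ln x-v_0\,,
\label{eq:bsum}
\end{equation}
with
\begin{align}
v_1&=-\tfrac{7084}{75}+\tfrac{7811}{2}x-\tfrac{35941}{2}x^2+15456x^3-8064x^4\,,\nonumber\\
v_0&=\tfrac{2027947}{1125}+\tfrac{11045}{3}x-\tfrac{69287}{3}x^2+17808x^3-8064x^4\,.
\end{align}

The elementary sums, over $l\geq2$, are
\begin{align}
\sum\frac{2l+1}{\lambda}P_l&=-\ln x-1-\tfrac32c\,,\qquad
\sum\frac{2l+1}{\lambda-2}P_l=-c\ln x-\tfrac12-\tfrac43c\,,\nonumber\\
\sum\frac{2l+1}{\lambda^2}P_l&=\Li_2(1-x)+1-\frac{\pi^2}{6}-\tfrac34c\,.
\label{eq:elem}
\end{align}
Each is verified by applying ${\cal L}$ or ${\cal L}+2$ and checking that the monopole and dipole vanish. Finally, the terms with $l=0$ and $l=1$ in $\sum_mb_m\Sigma_m$ are $X_0+3cX_1$, where
\begin{equation}
X_0=\frac{17234}{151875}-\frac{3392\pi^2}{155925}\,,\qquad X_1=\frac{32\pi^2}{2079}-\frac{617}{3375}\,.
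\end{equation}
We insert Eq.~\eqref{eq:el} into $C_0=(9\cP/256)\sum_{l\geq2}(2l+1)e_lP_l$, use Eqs.~\eqref{eq:bsum} and \eqref{eq:elem}, and remove these two terms. The result is Eq.~\eqref{eq:main}.

\end{document}
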